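\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\newcommand{\pinf}{\partial_{\infty}}
\newcommand{\bM}{\bar{M}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Minimal graphs under pointwise pinching]{A short proof of the solvability
of the minimal graph equation under pointwise pinching of sectional curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
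\keywords{minimal graph equation, Dirichlet problem, Hadamard manifold}
\subjclass[2020]{Primary 58J32; Secondary 53C21}

\begin{document}

\begin{abstract}
Let $M$ be a Cartan-Hadamard manifold. Suppose that, outside a compact set, its
radial sectional curvatures are pointwise pinched and at most
$-\phi(\phi-1)/r^2$, where $\phi>1$ and $r$ is the distance to a fixed point.
Casteras, Heinonen, and Holopainen solved the asymptotic Dirichlet problem for
the minimal graph equation on $M$ when $\dim M>4/\phi+1$. We give a short proof
of their theorem, based on the divergence of one vector field and on the
monotonicity formula. The proof works in every dimension $n\ge2$ and for every
$\phi>1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns entire solutions of the minimal graph equation
\begin{equation}\label{mingraph}
  \dv\frac{\nabla u}{\sqrt{1+\abs{\nabla u}^2}}=0
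\end{equation}
on a Cartan-Hadamard manifold $M$, that is, a complete simply connected
Riemannian manifold of non-positive sectional curvature. Adding the sphere at
infinity $\pinf M$ to $M$ produces a compact space $\bM$. The \emph{asymptotic
Dirichlet problem} with data $f\in C(\pinf M)$ asks for a function $u\in C(\bM)$
that solves \eqref{mingraph} in $M$ and equals $f$ on $\pinf M$. We fix $o\in M$
and write $r=d(o,\cdot)$. A two-dimensional subspace $P\subset T_xM$ is
\emph{radial} if it contains $\nabla r(x)$, and $K(P)$ is its sectional curvature.

For the Laplacian, the study of this problem goes back to Choi \cite{choi},
Anderson \cite{anderson}, and Sullivan \cite{sullivan}; it is solvable when the
curvature lies between two negative constants. Cheng \cite{cheng} found that the
lower bound can be replaced by a comparison between the curvatures at each single
point. V\"ah\"akangas \cite{vahakangaspinch} extended this to
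$\mathcal A$-harmonic functions, with an upper bound that decays quadratically.

For equation \eqref{mingraph}, solvability under two-sided curvature bounds was
proved by Ripoll and Telichevesky \cite{RT} and by Casteras, Holopainen, and
Ripoll \cite{CHR1,CHR2}. Holopainen and Ripoll \cite{HR} showed that $K\le-1$ by
itself is not enough in dimension three. The pointwise pinched case is due to
Casteras, Heinonen, and Holopainen \cite[Theorem 1.3]{CHH}, who proved the
following theorem under the additional hypothesis $n>4/\phi+1$.

\begin{theo}\label{maintheorem}
Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$. Suppose that there
are constants $\phi>1$, $C_K\ge1$, and $R_0>0$ such that
\begin{equation}\label{curvassump}
  K(P)\le-\frac{\phi(\phi-1)}{r(x)^2}
\end{equation}
and
\begin{equation}\label{pinchassump}
  \abs{K(P)}\le C_K\abs{K(P')}
\end{equation}
for all $x\in M\setminus B(o,R_0)$ and all radial planes $P,P'\subset T_xM$.
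Then for every $f\in C(\pinf M)$ equation \eqref{mingraph} has exactly one
solution $u\in C^\infty(M)\cap C(\bM)$ with $u|\pinf M=f$.
\end{theo}

Our purpose is to give a short proof. It also covers the cases $n\in\{2,3,4\}$,
$1<\phi\le4/(n-1)$, which are excluded in \cite{CHH} and in the survey
\cite{survey}.

The overall plan is that of Cheng and V\"ah\"akangas
\cite{cheng,vahakangaspinch,vahakangasyoung}, adapted to minimal graphs in
\cite{CHR2,CHH}. One extends the data radially to a function $\theta$, solves the
equation on large balls, bounds an integral of $u-\theta$, and deduces that
$u-\theta$ tends to zero at infinity. In \cite{CHH} the integral bound is obtained
from two specially constructed pairs of Young functions, repeated use of a
Caccioppoli inequality, and a subdivision of the domain according to the size of
$\nabla u$. The last step there is a Moser iteration. We replace these arguments
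as follows.
\begin{itemize}
\item We integrate a large power of $u-\theta$, as in the earlier work
  \cite{cheng,vahakangaspinch}. The Hardy and Caccioppoli inequalities are merged
  into a pointwise bound for the divergence of one vector field. The nonlinearity
  of \eqref{mingraph} contributes an error that is small when the power is large.
\item We take the integral over the graph of $u$ instead of over $M$. The
  classical lower area bound for minimal hypersurfaces then gives the pointwise
  estimate directly, with no Sobolev inequality and no iteration.
\end{itemize}
Besides basic Riemannian geometry, we quote only the two standard facts in
Proposition \ref{standard}. Both are also used in \cite{CHH}, and neither involves
\eqref{curvassump} or \eqref{pinchassump}.

Section 2 collects what we need about distance spheres and minimal graphs.
Section 3 contains the estimates and the proof of Theorem \ref{maintheorem}.

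\section{Preliminaries}

\subsection{Cartan-Hadamard manifolds}
We write $B_R=B(o,R)$ and use polar coordinates $(r,v)\mapsto\exp_o(rv)$, where
$v$ lies in the unit sphere $\Ss^{n-1}\subset T_oM$. The volume element is
$J\,dr\,dv$, with $\p_r\log J=\Delta r$. The rays from $o$ identify $\pinf M$ with
$\Ss^{n-1}$. In the cone topology of $\bM$, points $(r_i,v_i)$ converge to
$v\in\pinf M$ exactly when $r_i\to\infty$ and $v_i\to v$; see \cite{EO}.

The function $r^2$ is smooth, and the Hessian comparison theorem \cite{GW} gives
\begin{equation}\label{hesscomp}
  \Hess(r^2/2)\ge\ang{\cdot,\cdot}.
\end{equation}
For $x\ne o$, let $a(x)$ and $b(x)$ be the least and the greatest eigenvalue of
$\Hess r$ on $\nabla r(x)^\perp$. Thus
\[
  1/r\le a\le b\qquad\text{and}\qquad(n-1)a\le\Delta r\le(n-1)b.
\]

\subsection{Riccati equation}
The curvature assumptions enter only through the next lemma. Its second
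inequality is an infinitesimal form of the Jacobi field estimate of Cheng
\cite[Lemma 3.2]{cheng}; see also \cite[Lemma 3]{vahakangaspinch}.

\begin{lem}\label{riccati}
Assume \eqref{curvassump} and \eqref{pinchassump}. There are constants $\alpha>1$,
$C\ge1$, and $R_1>R_0$ such that
\begin{equation}\label{spheres}
  a\ge\alpha/r\quad\text{and}\quad b\le Ca\qquad\text{in }M\setminus B_{R_1}.
\end{equation}
\end{lem}

\begin{proof}
Fix a unit speed ray $\gamma$ from $o$. In a parallel orthonormal frame of
$\dot\gamma^\perp$, the form $\Hess r$ is a symmetric matrix $S(t)$ that satisfies
the Riccati equation
\[
  \ang{S'e,e}+\abs{Se}^2=-K(P_e),\qquad\abs{e}=1,
\]
where $P_e$ is spanned by $\dot\gamma$ and $e$. The eigenvalues $a(t)$ and $b(t)$
are locally Lipschitz. Suppose that $a$ is differentiable at $t_0$, and let $e$ be
a unit eigenvector for $a(t_0)$. The non-negative function $\ang{S(t)e,e}-a(t)$
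vanishes at $t_0$, hence so does its derivative. Therefore
$a'+a^2=\abs{K(P_e)}$ at $t_0$. The same reasoning applies to $b$ and its
eigenvector. Consequently, for almost every $t\ge R_0$,
\[
  a'+a^2\ge\frac{\phi(\phi-1)}{t^2}\qquad\text{and}\qquad b'+b^2\le C_K(a'+a^2).
\]

We use the usual comparison argument. If $y$ and $z$ are locally Lipschitz on
$[R_0,\infty)$, $y'+y^2\le z'+z^2$ almost everywhere, and $y(R_0)\le z(R_0)$, then
$y\le z$, because $(y-z)\exp\int_{R_0}^t(y+z)$ is non-increasing.

First take $y=\phi/t-(\phi-1)R_0/t^2$ and $z=a$. We have
$y(R_0)=1/R_0\le a(R_0)$ and
\[
  y'+y^2=\frac{\phi(\phi-1)}{t^2}-\frac{(\phi-1)^2R_0(2t-R_0)}{t^4}\le a'+a^2.
\]
Hence $ra\ge\phi-(\phi-1)R_0/r$. This gives the first inequality for any
$\alpha\in(1,\phi)$, with $R_1$ independent of the ray.

Next choose $C\ge C_K$ such that $b\le Ca$ on the compact sphere $\p B_{R_0}$.
Since $(Ca)'+(Ca)^2\ge C(a'+a^2)\ge b'+b^2$, the choice $y=b$, $z=Ca$ gives the
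second inequality.
\end{proof}

\subsection{Minimal graph equation}
For a function $u$ we write $W=\sqrt{1+\abs{\nabla u}^2}$. This is the area
element of the graph of $u$ in $M\times\R$, and \eqref{mingraph} says that the
graph is minimal. We use the following known results.

\begin{prop}\label{standard}
Let $M$ be a Cartan-Hadamard manifold.
\begin{enumerate}
\item[(i)] For every $R>0$ and $\theta\in C^\infty(M)$, equation \eqref{mingraph}
  has a solution $u\in C^2(\bar B_R)$ with $u=\theta$ on $\p B_R$.
\item[(ii)] If $u_k\in C^2(B_k)$, $k=1,2,\dots$, are uniformly bounded solutions of
  \eqref{mingraph}, then a subsequence converges in $C^2_\loc(M)$ to a solution
  $u\in C^\infty(M)$.
\end{enumerate}
\end{prop}

Part (i) is the solvability of the Dirichlet problem on smooth bounded mean convex
domains \cite{ARS,RipollTomi}, which applies since $\Delta r>0$. Part (ii) follows
from Spruck's interior gradient estimate \cite[Theorem 1.1]{spruck} and interior
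elliptic regularity \cite[Chapters 6 and 13]{GT}.

The next two lemmas are also classical. We include their proofs.

\begin{lem}\label{comparison}
Let $\Omega$ be a ball, or let $\Omega=M$ with $\p\Omega=\pinf M$. If
$u,\tilde u\in C(\bar\Omega)$ solve \eqref{mingraph} in $\Omega$, then
$\sup_\Omega\abs{u-\tilde u}\le\max_{\p\Omega}\abs{u-\tilde u}$.
\end{lem}

\begin{proof}
For $t>\max_{\p\Omega}\abs{u-\tilde u}$, the function $\eta=(u-\tilde u-t)^+$ has
compact support in $\Omega$. Testing both equations with $\eta$ gives
\[
  \int_{\{\eta>0\}}\Big\langle\frac{\nabla u}{W}-\frac{\nabla\tilde u}{\tilde W},
  \nabla u-\nabla\tilde u\Big\rangle=0.
\]
By the strict convexity of $\xi\mapsto\sqrt{1+\abs{\xi}^2}$, the integrand is
positive where $\nabla u\ne\nabla\tilde u$. So $\nabla\eta=0$ almost everywhere,
and $\eta=0$. Now exchange $u$ and $\tilde u$.
\end{proof}

This proof is equally valid for continuous weak solutions in $W^{1,1}_\loc$, so
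the uniqueness in Theorem \ref{maintheorem} holds in that class too.

The following area bound is the basic consequence of the monotonicity formula;
compare \cite{andersonmin}. Here $\omega_n$ is the volume of the unit ball in
$\R^n$.

\begin{lem}\label{density}
Let $\Sigma$ be the graph of a solution $u\in C^\infty(M)$ of \eqref{mingraph},
and let $q\in\Sigma$. For every $s>0$, the part of $\Sigma$ in the ball
$B(q,s)\subset M\times\R$ has area $A(s)\ge\omega_ns^n$.
\end{lem}

\begin{proof}
Let $\delta$ be the distance from $q$ in $M\times\R$. This product is a
Cartan-Hadamard manifold, so \eqref{hesscomp} holds for $\delta$. Since $\Sigma$
is minimal, $\Delta_\Sigma(\delta^2/2)\ge n$. The divergence theorem and the
coarea formula, with $\abs{\nabla^\Sigma\delta}\le1$, give
\[
  nA(s)\le s\,\mathcal H^{n-1}\big(\Sigma\cap\{\delta=s\}\big)\le sA'(s)
\]
for almost every $s$. As $A$ is positive and non-decreasing, integrating
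$A'/A\ge n/s$ shows that $A(s)/s^n$ is non-decreasing. Its limit as $s\to0$ is
$\omega_n$.
\end{proof}

\section{Asymptotic Dirichlet problem for minimal graph equation}

Throughout this section $M$ satisfies the assumptions of Theorem
\ref{maintheorem}, the constants $\alpha$, $C$, $R_1$ are those of Lemma
\ref{riccati}, and
\[
  \rho=\sqrt{1+r^2}.
\]
We start with the main estimate.

\begin{lem}\label{intestim}
Let $m>0$ and let $\theta\in C^\infty(M)$ satisfy $\abs{\theta}\le m/2$. For every
sufficiently large even integer $p$ there is a constant $c$ with the following
property. If $R>0$ and $u\in C^2(\bar B_R)$ solves \eqref{mingraph} with
$u=\theta$ on $\p B_R$, then
\[
  \int_{B_R}(u-\theta)^p\,W\le c+c\int_{B_R}\big(\rho\abs{\nabla\theta}\big)^p.
\]
\end{lem}

\begin{proof}
Put $w=u-\theta$. Comparing $u$ with $0$ in Lemma \ref{comparison}, we get
$\abs{w}\le m$. For even $p\ge4$ consider the $C^1$ vector field
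\[
  X=w^p\,r\nabla r+\frac p2\,\rho^2w^{p-1}\frac{\nabla u}{W},
\]
which vanishes on $\p B_R$. We estimate its divergence in terms of
\[
  h=\frac{p\rho\abs{\nabla u}}{\sqrt W}\qquad\text{and}\qquad
  g=p\rho\abs{\nabla\theta}.
\]
Since $1\le W\le1+\abs{\nabla u}$ and $\rho\ge1$, we have
\begin{equation}\label{key}
  p\rho\abs{\nabla u}\le\frac{p\rho\abs{\nabla u}}{W}
  +\frac{p\rho\abs{\nabla u}^2}{W}\le h+\frac{h^2}{p}.
\end{equation}
For the first term of $X$, this and $r\le\rho$ give
\begin{align*}
  \dv(w^p\,r\nabla r)
  &=(1+r\Delta r)w^p+pw^{p-1}\ang{\nabla u-\nabla\theta,r\nabla r}\\
  &\ge w^{p-2}\Big[(1+r\Delta r)w^2-\abs{w}h-\frac mp\,h^2-\abs{w}g\Big].
\end{align*}
For the second term we use \eqref{mingraph}, $\nabla\rho^2=2r\nabla r$, and
$W\ge\sqrt W$:
\begin{align*}
  \dv\Big(\frac p2\,\rho^2w^{p-1}\frac{\nabla u}{W}\Big)
  &=\frac{p(p-1)}2\,\rho^2w^{p-2}\frac{\ang{\nabla u-\nabla\theta,\nabla u}}{W}
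    +pw^{p-1}\frac{\ang{r\nabla r,\nabla u}}{W}\\
  &\ge w^{p-2}\Big[\frac{p-1}{2p}\,h^2-gh-\abs{w}h\Big].
\end{align*}
By \eqref{spheres}, $r\Delta r\ge\alpha-\alpha\chi$, where $\chi$ is the
characteristic function of $B_{R_1}$. Adding the two estimates, we obtain
\begin{equation}\label{divX}
  \dv X\ge w^{p-2}\Big[Q(\abs{w},h)-\frac{2m+1}{2p}\,h^2-g(\abs{w}+h)\Big]
  -\alpha m^p\chi,
\end{equation}
where
\[
  Q(s,t)=(1+\alpha)s^2-2st+\tfrac12t^2=(\alpha-1)s^2+\tfrac12(2s-t)^2.
\]
As $\alpha>1$, there is $\ve=\ve(\alpha)>0$ such that $Q(s,t)\ge3\ve(s^2+t^2)$.
Let $p$ be so large that $(2m+1)/(2p)\le\ve$. By Young's inequality,
\[
  g(\abs{w}+h)\le\ve(w^2+h^2)+\frac{g^2}{2\ve}\qquad\text{and}\qquad
  \frac{w^{p-2}g^2}{2\ve}\le\ve w^p+c_1g^p,
\]
with $c_1=c_1(\ve,p)$. Thus \eqref{divX} yields
\[
  \dv X\ge\ve w^{p-2}(w^2+h^2)-c_1g^p-\alpha m^p\chi.
\]
Finally, $W=(1+\abs{\nabla u}^2)/W\le1+h^2$, so that
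$w^pW\le(1+m^2)\,w^{p-2}(w^2+h^2)$. The claim follows from $\int_{B_R}\dv X=0$.
\end{proof}

\begin{rem}
The only geometric input in this proof is that $r\Delta r\ge\alpha>1$ outside a
compact set and $r\Delta r\ge0$ everywhere. This is why no relation between $n$
and $\phi$ is needed.
\end{rem}

Because of the factor $W$, the integral just estimated controls $u-\theta$
pointwise.

\begin{lem}\label{pointwise}
Let $u\in C^\infty(M)$ solve \eqref{mingraph}, let $\theta$ be $L$-Lipschitz, and
suppose that $\abs{u-\theta}\le m$. Then for all $p>0$ and $x\in M$,
\[
  \abs{u(x)-\theta(x)}^{p+n}\le\frac{2^{p+n}(1+L)^n}{\omega_n}
  \int_{B(x,m)}\abs{u-\theta}^p\,W.
\]
\end{lem}

\begin{proof}
Put $w=u-\theta$. We may assume that $s=\abs{w(x)}/(2+2L)$ is positive. If a point
$(y,u(y))$ lies within distance $s$ of $(x,u(x))$, then $y\in B(x,m)$ and
$\abs{w(y)-w(x)}\le(1+L)s=\abs{w(x)}/2$. By Lemma \ref{density}, these points make
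up a piece of the graph of area at least $\omega_ns^n$. The integral is therefore
at least $(\abs{w(x)}/2)^p\,\omega_ns^n$.
\end{proof}

It remains to see that the right-hand side in Lemma \ref{intestim} stays bounded
when $\theta$ is a radial extension. This is where the pinching is used.

\begin{lem}\label{integrable}
Let $\theta\in C^\infty(M)$ satisfy $\p_r\theta=0$ in $M\setminus B_{R_0}$. Then
$\abs{\nabla\theta}$ is bounded, and
$\int_M(\rho\abs{\nabla\theta})^p<\infty$ for all sufficiently large $p$.
\end{lem}

\begin{proof}
We work in $M\setminus B_{R_1}$. Differentiating $\ang{\nabla\theta,\nabla r}=0$
in the direction $\nabla\theta$ gives
\[
  \p_r\abs{\nabla\theta}^2=2\Hess\theta(\nabla r,\nabla\theta)
  =-2\Hess r(\nabla\theta,\nabla\theta)\le-2a\abs{\nabla\theta}^2.
\]
So $\abs{\nabla\theta}$ is non-increasing along rays, and hence bounded. For
$p\ge2$ let $G=r^{p+2}\abs{\nabla\theta}^pJ$. By \eqref{spheres} we have
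$1/r\le a/\alpha$ and $\p_r\log J=\Delta r\le(n-1)Ca$. Therefore
\[
  \p_rG\le\Big(\frac{p+2}{\alpha}-p+(n-1)C\Big)aG.
\]
Since $\alpha>1$, the coefficient is negative for large $p$, and then
\[
  \int_{M\setminus B_{R_1}}\big(r\abs{\nabla\theta}\big)^p
  =\int_{\Ss^{n-1}}\int_{R_1}^\infty\frac{G(r,v)}{r^2}\,dr\,dv
  \le\frac1{R_1}\int_{\Ss^{n-1}}G(R_1,v)\,dv<\infty.
\]
This suffices, because $\rho/r$ is bounded outside $B_{R_1}$.
\end{proof}

\subsection{Solving the asymptotic Dirichlet problem with smooth boundary data}

\begin{lem}\label{smoothdata}
For every $f\in C^\infty(\Ss^{n-1})$, equation \eqref{mingraph} has a solution
$u\in C^\infty(M)\cap C(\bM)$ with $u|\pinf M=f$.
\end{lem}

\begin{proof}
Set $\theta(r,v)=\zeta(r)f(v)$, where $\zeta\colon[0,\infty)\to[0,1]$ is smooth,
vanishes near $0$, and equals $1$ on $[R_0,\infty)$. Then
$\theta\in C^\infty(M)\cap C(\bM)$ and $\theta|\pinf M=f$. Fix $m>0$ with
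$\abs{\theta}\le m/2$, and fix an even $p$ large enough for Lemmas \ref{intestim}
and \ref{integrable}.

Let $u_k\in C^2(\bar B_k)$ be the solution with boundary values $\theta$ given by
Proposition \ref{standard}(i). By Lemma \ref{comparison}, $\abs{u_k}\le m/2$. So a
subsequence converges in $C^2_\loc(M)$ to a smooth solution $u$, and
$\abs{u-\theta}\le m$. Lemmas \ref{intestim} and \ref{integrable} and Fatou's
lemma give
\[
  \int_M(u-\theta)^p\,W<\infty.
\]
In particular, the integral over $B(x,m)$ tends to $0$ as $r(x)\to\infty$. Since
$\theta$ is Lipschitz by Lemma \ref{integrable}, Lemma \ref{pointwise} shows that
$u(x)-\theta(x)\to0$ as $r(x)\to\infty$. Thus $u$ extends continuously to $\bM$,
with boundary values $f$.
\end{proof}

\subsection{Proof of the main theorem}
Given $f\in C(\pinf M)$, choose smooth functions $f_i$ on $\Ss^{n-1}$ that
converge uniformly to $f$, and let $u_i$ be the corresponding solutions from Lemma
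\ref{smoothdata}. By Lemma \ref{comparison}, $(u_i)$ is a Cauchy sequence in
$C(\bM)$. Its limit $u$ equals $f$ on $\pinf M$, and it is a smooth solution of
\eqref{mingraph} by Proposition \ref{standard}(ii). Uniqueness follows from Lemma
\ref{comparison}. \qed

\begin{thebibliography}{99}

\bibitem{ARS}
A.~Aiolfi, J.~Ripoll, and M.~Soret,
\emph{The Dirichlet problem for the minimal hypersurface equation on arbitrary
domains of a Riemannian manifold}, Manuscripta Math. \textbf{149} (2016), 71--81.

\bibitem{andersonmin}
M.~T. Anderson, \emph{Complete minimal varieties in hyperbolic space},
Invent. Math. \textbf{69} (1982), 477--494.

\bibitem{anderson}
M.~T. Anderson, \emph{The Dirichlet problem at infinity for manifolds of negative
curvature}, J. Differential Geom. \textbf{18} (1983), 701--721.

\bibitem{CHH}
J.-B. Casteras, E.~Heinonen, and I.~Holopainen,
\emph{Solvability of minimal graph equation under pointwise pinching condition for
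sectional curvatures}, J. Geom. Anal. \textbf{27} (2017), 1106--1130;
arXiv:1504.05378.

\bibitem{CHR1}
J.-B. Casteras, I.~Holopainen, and J.~B. Ripoll,
\emph{On the asymptotic Dirichlet problem for the minimal hypersurface equation in
a Hadamard manifold}, arXiv:1311.5693.

\bibitem{CHR2}
J.-B. Casteras, I.~Holopainen, and J.~B. Ripoll,
\emph{Asymptotic Dirichlet problem for $\mathcal A$-harmonic and minimal graph
equations in Cartan-Hadamard manifolds}, arXiv:1501.05249.

\bibitem{cheng}
S.~Y. Cheng, \emph{The Dirichlet problem at infinity for non-positively curved
manifolds}, Comm. Anal. Geom. \textbf{1} (1993), 101--112.

\bibitem{choi}
H.~I. Choi, \emph{Asymptotic Dirichlet problems for harmonic functions on
Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{281} (1984), 691--716.

\bibitem{EO}
P.~Eberlein and B.~O'Neill, \emph{Visibility manifolds},
Pacific J. Math. \textbf{46} (1973), 45--109.

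\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of
second order}, Springer, Berlin, 2001.

\bibitem{GW}
R.~E. Greene and H.~Wu, \emph{Function theory on manifolds which possess a pole},
Lecture Notes in Math. 699, Springer, Berlin, 1979.

\bibitem{survey}
E.~Heinonen, \emph{Survey on the asymptotic Dirichlet problem for the minimal
surface equation}, arXiv:1909.08437.

\bibitem{HR}
I.~Holopainen and J.~Ripoll, \emph{Nonsolvability of the asymptotic Dirichlet
problems for some quasilinear elliptic PDEs on Hadamard manifolds},
arXiv:1312.6285.

\bibitem{RT}
J.~Ripoll and M.~Telichevesky, \emph{Regularity at infinity of Hadamard manifolds
with respect to some elliptic operators and applications to asymptotic Dirichlet
problems}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1523--1541.

\bibitem{RipollTomi}
J.~Ripoll and F.~Tomi, \emph{Notes on the Dirichlet problem of a class of second
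order elliptic partial differential equations on a Riemannian manifold},
arXiv:1802.05655.

\bibitem{spruck}
J.~Spruck, \emph{Interior gradient estimates and existence theorems for constant
mean curvature graphs in $M^n\times\R$}, Pure Appl. Math. Q. \textbf{3} (2007),
785--800.

\bibitem{sullivan}
D.~Sullivan, \emph{The Dirichlet problem at infinity for a negatively curved
manifold}, J. Differential Geom. \textbf{18} (1983), 723--732.

\bibitem{vahakangaspinch}
A.~V\"ah\"akangas, \emph{Dirichlet problem at infinity for $\mathcal A$-harmonic
functions}, Potential Anal. \textbf{27} (2007), 27--44.

\bibitem{vahakangasyoung}
A.~V\"ah\"akangas, \emph{Dirichlet problem on unbounded domains and at infinity},
preprint, University of Helsinki, 2009.

\end{thebibliography}

\end{document}
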